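# Weighted squared completion time is NP-hard: a dichotomy for nonlinear scheduling costs, with matching algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the single-machine problem $1\|\sum w_jC_j^2$, studied since 1978, is NP-hard. More generally, $1\|\sum w_jf(C_j)$ is NP-hard for every fixed smooth, efficiently computable $f$ with $f'>0$, except for the affine and exponential functions, which are solved by sorting. For every power cost with nonzero exponent at least $-1$, we also give a pseudo-polynomial algorithm and, for rational exponents, an FPTAS. This includes the quadratic problem and airplane refueling.

## 1. Introduction

There are $n$ jobs with positive rational lengths $p_j$ and weights $w_j$. They run on one machine from time 0, without idle time, and $C_j$ denotes the completion time of job $j$. For a fixed nondecreasing function $f$, the problem $1\|\sum w_jf(C_j)$ asks for an order minimizing $\sum_j w_jf(C_j)$.

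Write $P=\sum p_j$ and $f_\beta(t)=t^\beta/\beta$. The case $\beta=-1$, which maximizes $\sum w_j/C_j$, is the *airplane refueling problem*.

### Previous results

- **Easy cases.** Affine and exponential costs are solved by sorting [1, 2].
- **Powers.** The quadratic case goes back to Townsend [3]. Subsequent work developed dominance rules and exponential-time exact algorithms. Bansal, Dürr, Thang and Vásquez [4] extend these rules and record the complexity as open for all $\beta>0$, $\beta\ne1$.
- **Hardness.** Höhn and Jacobs [5] prove strong NP-hardness for piecewise linear costs. A December 2026 preprint [6] proves NP-completeness for $\beta=-1$.
- **Approximation.** Megow and Verschae [7] give a PTAS for nonnegative nondecreasing costs. Gamzu and Segev [8] give one for airplane refueling. Neither is fully polynomial.
- **Exact airplane refueling.** Li, Hu, Luo and Cui [9], using a dominance theorem of Vásquez [10], give a recursive algorithm. Its time bound is proportional to the number of undominated orders.

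### New results

Call $f$ *efficiently computable* if, for rational $t$ in any fixed interval $(0,T]$, one can approximate $f(t)$ within $2^{-m}$ in time polynomial in $m$ and the encoding length of $t$.

**Theorem 1.** Let $f:(0,\infty)\to\mathbb R$ be nondecreasing and efficiently computable. Suppose that $f$ is $C^4$ near a point where $f'>0$ and $(\log f')''\neq0$. Then finding an optimal order for $1\|\sum w_jf(C_j)$ is NP-hard. In particular, this holds for $f_\beta$ for every rational $\beta\notin\{0,1\}$. The decision version of $1\|\sum w_jC_j^2$ is NP-complete.

If $f'>0$ and $(\log f')''\equiv0$, then $f$ is affine or has the form $A+Be^{\lambda t}$. Theorem 1 therefore completes a dichotomy for efficiently computable $C^4$ costs with positive derivative.

**Theorem 2.** Fix $\beta\ge-1$ with $\beta\notin\{0,1\}$. Let $f=f_\beta$, and let the lengths be integers.

1. An optimal order can be found with $n^{O_\beta(1)}P$ arithmetic operations, comparisons and evaluations of $f$. For $\beta=2$ and for $\beta<1$, the bound is $O(n^5P)$. For integer $\beta$, the algorithm is pseudo-polynomial in the bit model.
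2. For rational $\beta$, there is an FPTAS in the bit model.

Thus, unless P = NP, neither the quadratic problem nor airplane refueling is strongly NP-hard.

To my knowledge both theorems are new, apart from hardness at $\beta=-1$. My comparison with [6] rests on its stated main results. I have not seen its proof, which may overlap with the easier half of Theorem 1 (Lemma 6).

### Method

Our reduction resembles the hardness proof of Chrobak, Dürr, Hurand and Robert for temperature-aware scheduling [11, Theorem 2]. They have no release times or distinct deadlines with which to position jobs. Instead, each job has a large part that forces a rigid skeleton and a tiny part that encodes the instance. Summation by parts over prefix sums then recovers the encoded problem.

A similar split into large and tiny parts appears at two nested scales, in Lemmas 4 and 5. Summation by parts over prefix constraints also gives the main inequality behind our algorithms.

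Placing pairs of jobs in mirror positions is a device familiar from earliness–tardiness and variance scheduling [12, 13]. Splitting at a job of extreme length follows Lawler [14].

## 2. Hardness

For $\sigma\in\{+1,-1\}$, define the problem $\mathrm{Core}(\sigma)$. Its input consists of positive integer lengths $p_j$, integers $\gamma_j$ and a threshold. It asks whether some order makes

$$\Psi=\sum_j\left(\sigma p_j^2C_j^2+\gamma_jC_j\right)$$

at most the threshold. In this section, "const" denotes a quantity independent of the order.

### 2.1 Every admissible cost contains a core problem

By continuity, we may take the point $t_0$ in Theorem 1 to be rational. Put

$$\lambda=f''(t_0)/f'(t_0),\qquad \kappa=(\log f')''(t_0),\qquad \sigma=\operatorname{sign}\kappa .$$

**Lemma 3.** $\mathrm{Core}(\sigma)$ reduces in polynomial time to $1\|\sum w_jf(C_j)$.

*Proof.* Taylor's theorem gives

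$$F(u):=\frac{f(t_0+u)-f(t_0)}{f'(t_0)}=u+\frac\lambda2u^2+\frac{\lambda^2+\kappa}{6}u^3+O(u^4).$$

Given a core instance, let $M=P+\max|\gamma_j|$ and $\varepsilon=\varepsilon_0/M^5$, where $\varepsilon_0>0$ is a small rational constant depending on $f$. Give job $j$ length $\varepsilon p_j$ and a rational weight $w_j$ within $\varepsilon^3$ of

$$p_j-\frac{\lambda\varepsilon}{2}p_j^2+\varepsilon^2\left(\frac{\lambda^2+\kappa}{6}p_j^3+\frac{|\kappa|}{4}\gamma_j\right).$$

Then $0<w_j\le2p_j$. These weights are computable in polynomial time, since finite differences with step $h$ approximate the first three derivatives of $f$ at $t_0$ within $O(h)$.

Add a job of length $t_0$ and weight $W$. If it is not first, moving it to the front saves at least $W\varepsilon f'(t_0)/2$ and costs at most $2P\,(f(t_0+1)-f(\varepsilon))$. So a weight $W$ of polynomial encoding length forces it to be first.

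Job $j$ then completes at $t_0+\varepsilon C_j$, where $C_j$ is its completion time in the core instance. Up to an increasing affine transformation, the objective is

$$
\begin{aligned}
\frac1\varepsilon\sum_j w_jF(\varepsilon C_j)
={}&\sum_jp_jC_j+\frac{\lambda\varepsilon}2\sum_j(p_jC_j^2-p_j^2C_j)\\
&+\frac{(\lambda^2+\kappa)\varepsilon^2}{24}\sum_j(4p_jC_j^3-6p_j^2C_j^2+4p_j^3C_j)\\
&+\frac{|\kappa|\varepsilon^2}{4}\Psi+O(\varepsilon^3M^5).
\end{aligned}
$$

The three explicit sums on the right are independent of the order. This follows from the telescoping identities $\sum_j\big(C_j^k-(C_j-p_j)^k\big)=P^k$ for $k=2,3,4$.

For small $\varepsilon_0$, the objective is therefore $\mathrm{const}+\frac{|\kappa|\varepsilon^2}4(\Psi+\eta)$ with $|\eta|\le1/4$. Since $\Psi$ is an integer, every optimal order minimizes $\Psi$. ∎

For $f(t)=t^2$, take $t_0=1$, so that $\lambda=1$ and $\kappa=-1$. All quantities above are then explicit rationals, so the threshold also transfers and the reduction is many-one. Lengths and weights can be scaled to integers.

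### 2.2 Signed prefix sums

For positive integers $e_1,\dots,e_N$ and signs $s_k\in\{\pm1\}$, put

$$X_k=\sum_{i\le k}s_ie_i,\qquad \Phi(s)=\sum_{k=1}^N(X_{k-1}^2+X_k^2).$$

**Lemma 4.** Given $e_1,\dots,e_N$ and an integer $\theta$, deciding whether $\min_s\Phi(s)\le\theta$ is NP-hard.

*Proof.* Take a Partition instance with $m$ positive integers of total $B$. Append $m$ zeros to obtain $b_1,\dots,b_n$, where $n=2m$. Set

$$N=2n,\qquad A=20N^3B,\qquad a_j=A+b_j,\qquad Q=4N^3A^2.$$

Some signed sum of the $a_j$ vanishes if and only if the Partition instance is solvable. Indeed, $A>B$ forces a vanishing sum to have equally many signs of each kind. Conversely, the zeros allow any solution to be balanced in this way.

Define

$$e_{2j-1}=Qa_j,\qquad e_{2j}=(Q-1)a_j.$$

*The large parts force the signs to pair up.* We have $|e_k/(QA)-1|\le1/(20N^3)$. With $Z_k=\sum_{i\le k}s_i$, it follows that

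$$\left|\frac{\Phi(s)}{(QA)^2}-\sum_k(Z_{k-1}^2+Z_k^2)\right|\le\frac{6N^3}{20N^3}<\frac12 .$$

Each integer $Z_{k-1}^2+Z_k^2$ is at least 1. They all equal 1 exactly when $s_{2j}=-s_{2j-1}$ for every $j$. Hence every minimizer of $\Phi$ has this form.

*The small parts encode Partition.* For such signs, let $D_j=\sum_{i\le j}s_{2i-1}a_i$. Then

$$X_{2j}=D_j,\qquad X_{2j-1}=D_{j-1}+Q(D_j-D_{j-1}).$$

Since $X_{k-1}^2+X_k^2=e_k^2+2X_{k-1}X_k$,

$$
\Phi-\sum_k e_k^2=2\sum_jX_{2j-1}(D_{j-1}+D_j)
=2QD_n^2+2\sum_jD_{j-1}(D_{j-1}+D_j).
$$

As $|D_j|\le2nA$, the last term has absolute value at most $16n^3A^2=Q/2$. Thus $\min\Phi\le\sum e_k^2+Q$ if and only if $D_n=0$ is attainable. ∎

### 2.3 Both core problems are hard

**Lemma 5.** $\mathrm{Core}(-1)$ is NP-hard.

*Proof.* Take an instance from Lemma 4 and put

$$E=\sum_k e_k,\qquad x_k=3E(N+1-k),\qquad Y=2\sum_kx_k,\qquad L=100N^2Y^3.$$

For each $k$, create a pair of jobs with lengths $\ell_k\pm e_k$, where $\ell_k=L+x_k$. Write each length as $p_j=L+y_j$. The $y_j$ are positive and sum to $Y$. Both values in pair $k$ exceed both values in pair $k+1$.

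Let $\gamma_j=p_j^2(p_j+P)$. Let $M_j=C_j-(p_j+P)/2$ be the midpoint of job $j$, measured from the centre of the schedule. Then

$$\Psi=\mathrm{const}-V,\qquad V=\sum_jp_j^2M_j^2.$$

*The large parts force a nested order.* Integrating $t^2$ over $[-P/2,P/2]$ gives $\sum p_jM_j^2=(P^3-\sum p_j^3)/12$. Hence $V=\mathrm{const}+\sum y_jp_jM_j^2$.

If job $j$ is in position $q$, set $z_j=q-N-\frac12$. Then $|M_j-Lz_j|\le Y/2$ and $|M_j|\le NL$, so

$$\left|\sum_jy_jp_jM_j^2-L^3\sum_jy_jz_j^2\right|\le2N^2Y^2L^2<L^3/2 .$$

The possible values of $\sum y_jz_j^2$ differ by integers, so every maximizer of $V$ maximizes this sum. By the rearrangement inequality, it puts pair $k$ in positions $k$ and $2N+1-k$ for every $k$. Call such an order *nested*.

*The small parts give $\Phi$.* Nested orders correspond to sign vectors, with the left job of pair $k$ having length $\ell_k+s_ke_k$. The midpoints of this pair are $m_k-h_k$ and $m_k+h_k$, where

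$$m_k=\frac{X_{k-1}+X_k}{2},\qquad h_k=\frac{\ell_k}{2}+\sum_{i>k}\ell_i.$$

The pair contributes the following to $V$:

$$
\begin{aligned}
&2(\ell_k^2+e_k^2)(h_k^2+m_k^2)-8\ell_kh_ks_ke_km_k\\
&\quad=\mathrm{const}+(\ell_k^2+e_k^2)(X_{k-1}^2+X_k^2)-4\ell_kh_k(X_k^2-X_{k-1}^2).
\end{aligned}
$$

We have $|X_k|\le Y$, and

$$|\ell_k^2+e_k^2-L^2|\le4LY,\qquad |\ell_kh_k-(N-k+\tfrac12)L^2|\le3NLY.$$

Summation by parts gives

$$\sum_k4(N-k+\tfrac12)(X_k^2-X_{k-1}^2)=4\sum_{k<N}X_k^2+2X_N^2=2\Phi.$$

On nested orders, therefore, $\Psi=\Psi_0+L^2\Phi+\eta$. Here $\Psi_0$ is an explicitly computable constant and $|\eta|\le20N^2LY^3=L^2/5$. The threshold $\Psi_0+L^2(\theta+\frac12)$ completes the reduction. ∎

**Lemma 6.** $\mathrm{Core}(+1)$ is NP-hard.

*Proof.* Given Partition numbers $b_j$ of total $2B$, with $B$ an integer, create jobs of lengths $b_j$ and a job 0 of length $H=64B^3$. Choose the linear coefficients so that

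$$\Psi+\mathrm{const}=H^2(C_0-H-B)^2+\sum_{j\ge1}b_j^2C_j(C_j-H).$$

For $j\ge1$ we have $C_j\in[0,2B]\cup[H,H+2B]$. The last sum thus has absolute value at most $4B^2\cdot4BH=H^2/4$. The right side is at most $H^2/2$ exactly when the jobs before job 0 have total length $B$. ∎

Lemmas 3, 5 and 6 prove Theorem 1. Membership in NP for the quadratic decision problem is immediate.

## 3. The structure of optimal orders

Let $f=f_\beta$, $g(t)=t^{\beta-1}$ and $\mu(u,v)=\int_u^vg$. Fix an optimal order and two jobs $i,j$ with

$$a=p_i<p_j=c,\qquad d=c-a,\qquad \rho=w_j/w_i-1.$$

Scale the weights so that $w_i=1$. Define

$$R(t)=\frac{\mu(t,t+d)}{\mu(t+d,t+c)},\qquad r(t)=\frac{\mu(t,t+d)}{\mu(t-a,t)}.$$

If $Y$ is a random point of $[t+u,t+v]$ with density proportional to $g$, then

$$\frac{\mathrm d}{\mathrm dt}\log\mu(t+u,t+v)=\mathbb E\,\frac{\beta-1}{Y}.\tag{1}$$

For $\beta>1$, it follows that $R$ is strictly increasing and $r$ is strictly decreasing. For $\beta<1$, both directions are reversed.

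Let $x$ be the completion time of the earlier of $i,j$. Let $S$ be the start time of the later one, and put $b=S-x$. Number the jobs between them $1,\dots,q$, with weights $\omega_k$ and completion times $t_1<\dots<t_q$. Put $t_0=x$, so that $t_q=S$ even if $q=0$.

The case where the longer job comes first needs only an exchange argument of the kind used in [4].

**Lemma 7.** If $j$ precedes $i$, then $\rho\ge\min_{x\le t\le S}R(t-d)$.

*Proof.* Call the minimum $R_0$. Moving $i$ to just after $j$ does not improve the order, so

$$\sum_k\omega_k\,\mu(t_k,t_k+a)\ge\mu(x+a,S+a).$$

Swapping $i$ and $j$ does not improve it either. Since $R(t-d)=\mu(t-d,t)/\mu(t,t+a)$, this gives

$$\rho\,\mu(x,S+a)\ge\mu(x-d,x)+\sum_k\omega_k\,\mu(t_k-d,t_k)\ge R_0\,\mu(x,S+a).\qquad∎$$

The next lemma supplies the converse.

**Lemma 8.** Suppose that $i$ precedes $j$.

- **(a)** If $-1\le\beta<1$ and $x>c$, then $\rho<R(x-c)$.
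- **(b)** If $\beta=2$, then $\rho<R(S+a)$.
- **(c)** For each $\beta>1$ there is an integer $K=K(\beta)$ such that $S\ge Ka$ implies $\rho<R(S+a)$.

For $\beta=-1$, the rule given by Lemmas 7 and 8(a) is already contained in [9, 10].

*Proof.* Put

$$m_k=\omega_k\,\mu(t_k-a,t_k),\qquad \delta_k=\mu(x,t_k)-\sum_{l\le k}m_l.$$

Consider moving $i$ to just after intermediate job $k$, moving $i$ to just after $j$, and swapping $i$ with $j$. None of these improves the order. They give, respectively,

$$\delta_k\ge0,\tag{2}$$

$$\delta_q\ge\rho\,\mu(S+d,S+c)-\mu(S,S+d),\tag{3}$$

$$\rho\,\mu(x+d,S+c)\le\mu(x,x+d)+\sum_km_kr(t_k).\tag{4}$$

**Part (a).** Let $s=1-\beta$ and $e(y)=(1+c/y)^{s/2}$. The mean of $g$ between $u$ and $v$ is

$$D(u,v)=\int_0^1g((1-\tau)u+\tau v)\,\mathrm d\tau=(uv)^{-s/2}\,\chi\!\left(\tfrac12\left|\log\tfrac vu\right|\right),$$

where $\chi(\theta)=\sinh(\beta\theta)/(\beta\sinh\theta)$ and $\chi(0)=1$. Since $|\beta|\le1$ and $\theta\coth\theta$ increases for $\theta>0$, the function $\chi$ is nonincreasing. Therefore

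$$\mu(x,S)\le e(x)\,e(S)\,\mu(x+c,S+c).$$

The function $D(\cdot,y)$ is log-convex, being an integral of log-convex functions. Hence, for $0<u\le y$,

$$\frac{D(u,y)}{D(u+c,y)}\ge\frac{D(y,y)}{D(y+c,y)}\ge e(y).$$

Taking $(u,y)=(S-a,S)$ and $(u,y)=(x-c,x-a)$ yields

$$r(S)\le\frac{d}{a\,e(S)},\qquad R(x-c)\ge\frac da\,e(x-a)\ge\frac da\,e(x).$$

Since $r$ is increasing, (2) now gives

$$\sum_km_kr(t_k)\le r(S)\,\mu(x,S)\le R(x-c)\,\mu(x+c,S+c).$$

Since $R$ is strictly decreasing, $\mu(x,x+d)<R(x-c)\,\mu(x+d,x+c)$. Substituting these two bounds into (4) proves (a).

**A common inequality for (b) and (c).** Now $r$ is decreasing. Summation by parts and (2) give

$$
\begin{aligned}
\sum_km_kr(t_k)&=\sum_k\mu(t_{k-1},t_k)r(t_k)-\sum_{1\le k<q}\delta_k\big(r(t_k)-r(t_{k+1})\big)-\delta_qr(S)\\
&\le\int_x^Srg-\delta_qr(S).
\end{aligned}
$$

Suppose that $\rho\ge R^*:=R(S+a)$. Then (3) and (4) imply

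$$R^*\mu(x+d,S+c)+r(S)\big[R^*\mu(S+d,S+c)-\mu(S,S+d)\big]\le\mu(x,x+d)+\int_x^Srg.\tag{5}$$

We refute (5) using only $a\le x\le S$ and the hypothesis of (b) or (c). Note that (5) is invariant under scaling time and under scaling $f$.

**Part (b).** Take $f=t^2$ and $a=1$. Put

$$z=2x-1\ge1,\qquad Z=z+2b,\qquad \ell=\tfrac12\log(Z/z),\qquad W=Z+2d+4.$$

Direct calculation gives

$$R^*=d(1-c/W),\qquad r(S)=d(1+c/Z),\qquad \mu(x+d,S+c)=(b+1)(W-b-2).$$

The bracket in (5) equals $2cd/W$, and $\int_x^Srg=d\,[S^2-x^2+c(b+\ell)]$. With these values, (5) simplifies to

$$(b+1)(b+2)+2d+\frac{2cd}{Z}\le(Z+4)\ell+2d\ell.\tag{6}$$

The logarithmic mean is at least the geometric mean, so $\ell\le b/\sqrt{zZ}$. Hence

$$2d\ell\le\frac{2d^2}{Z}+\frac{\ell^2Z}{2}\le\frac{2d^2}{Z}+\frac{b^2}{2}.$$

Let $y=\sqrt{1+2b}$. Then $Z/z\le y^2\le zZ$ and $y\le(y^2+4)/4=b/2+5/4$. Also $4b/y\le2\sqrt{2b}\le b+2$. Therefore

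$$(Z+4)\ell\le by+\frac{4b}{y}\le\frac{b^2}2+\frac{9b}4+2.$$

The right side of (6) is thus at most $b^2+9b/4+2+2d^2/Z$, which is smaller than the left side. This proves (b).

**Part (c).** Take $S=1$ and put $\alpha=\beta-1>0$. If no $K$ works, then (5) holds along a sequence of triples $(a,c,x)$ with $a\to0$. Implied constants below depend only on $\beta$. Define

$$h(t)=\frac{g(t)}{\mu(t-a,t)},\qquad u(t)=\frac{\mu(t,t+d)}d,\qquad v(t)=a\,h(t)\,u(t),$$

$$\Lambda(t)=\log\frac{R^*}{R(t)},\qquad H(t)=\log\frac{h(t)}{h(t+c)}.$$

Write $\mu(x+d,1+c)=\mu(x+d,x+c)+\int_x^1g(t+c)\,\mathrm dt$. Multiplied by $a/d$, inequality (5) becomes

$$a\,u(x)(e^{\Lambda(x)}-1)+\int_x^1v\,(e^{\Lambda-H}-1)+a\,r(1)u(1)(e^{\Lambda(1)}-1)\le0.$$

Using $e^y-1\ge y$, we obtain

$$a\,u(x)\Lambda(x)+\int_x^1v\Lambda+a\,r(1)u(1)\Lambda(1)\le\int_x^1vH.\tag{7}$$

*Estimates.* For $0\le y<z$ we have $z^\alpha/\beta\le\mu(y,z)/(z-y)\le z^\alpha$. For $t\ge a$, it follows that

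$$u(t)\asymp v(t)\asymp(t+c)^\alpha,\qquad a\,r(1)\ge d\,u(1).$$

Let $Y\in[t,t+d]$ and $Z\in[t+d,t+c]$ be independent, with densities proportional to $g$. These densities are at most $\beta/d$ and $\beta/a$, so $\mathbb E(Z-Y)\ge c/(2\beta)$. By (1),

$$(\log R)'(t)=\alpha\,\mathbb E\frac{Z-Y}{YZ}\ge\frac{\alpha c}{2\beta(t+c)^2}.\tag{8}$$

Similarly, for $t>a$ and $Y\in[t-a,t]$ with density proportional to $g$,

$$-(\log h)'(t)=\alpha\,\mathbb E\frac{t-Y}{tY}\le\frac at\cdot\frac{g(t)-g(t-a)}{\mu(t-a,t)}\le\frac{\beta a}{t^2}.\tag{9}$$

Integrating these bounds gives, for $a\le t\le1$,

$$\Lambda(t)\gtrsim\frac{c(1+a-t)}{(1+c)^2},\qquad H(t)\le\frac{\beta ac}{t(t+c)}.$$

In (7), drop the first term and restrict the left integral to $[1-b/2,1]$. This gives

$$b^2+ad(1+c)^\alpha\lesssim a(1+c)^{2-\alpha}\int_x^1\frac{(t+c)^{\alpha-1}}{t}\,\mathrm dt.\tag{10}$$

After passing to a subsequence, one of three cases holds throughout.

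*Case 1: $x<1/2$ and $c\le1$.* The left side of (10) exceeds $1/4$. The right side is $O(a^{\min(\alpha,1)}\log(1/a))$, which tends to 0. This is a contradiction.

*Case 2: $x<1/2$ and $c>1$.* Now (10) gives $1/(ac)+c^\alpha\lesssim\log(1/a)$. Comparing $c$ with $a^{-1/2}$ shows that the left side is at least $\min(a^{-1/2},a^{-\alpha/2})$. This is again a contradiction.

*Case 3: $x\ge1/2$.* Now (10) gives

$$b^2+ad(1+c)^\alpha\lesssim ab(1+c).$$

In particular $b>0$ and $d(1+c)^{\alpha-1}\lesssim b\le1$, so $c$ is bounded. It follows that $b\lesssim a$ and $d\lesssim a$.

All points involved in (7) therefore lie within $O(a)$ of 1. Uniformly on the relevant ranges, $u,v=1+o(1)$, and the equalities in (8) and (9) give

$$(\log R)'=(1+o(1))\frac{\alpha c}2,\qquad -(\log h)'=(1+o(1))\frac{\alpha a}2.$$

Each of the first two terms of (7) is then at least $(1-o(1))\alpha abc/2$. The right side is $(1+o(1))\alpha abc/2$. This contradiction proves (c). ∎

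## 4. Algorithms

### 4.1 Each job has few possible predecessor sets

Rank the jobs by decreasing length if $\beta>1$, and by increasing length if $\beta<1$. Break ties by decreasing weight, then by index.

Fix an optimal order $\pi$ in which jobs of equal length appear in ranking order. One exists because exchanging jobs of equal length affects no other job.

Let $J$ be the set of all jobs, and let $J_u$ be the set of jobs ranked below $u$. Write $R_{ij}$ and $\rho_{ij}$ for the quantities of Section 3. For integers $t\in[p_u,P]$, define $A_u(t)\subseteq J_u$ by

$$
\begin{aligned}
A_j(t)&=\{i:\ p_i<p_j,\ \ \rho_{ij}<R_{ij}(t-p_j+p_i)\}&&\text{if }\beta>1,\\
A_i(t)&=\{j:\ p_i<p_j<t,\ \ \rho_{ij}\ge R_{ij}(t-p_j)\}&&\text{if }\beta<1.
\end{aligned}
$$

By the monotonicity of $R$, the set $A_u(t)$ grows with $t$. It therefore takes at most $n$ values, which can be listed by one binary search for each job of $J_u$.

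Set $K=0$ if $\beta=2$ or $\beta<1$. Otherwise take $K$ from Lemma 8(c).

**Lemma 9.** The jobs of $J_u$ that precede $u$ in $\pi$ are those of $A_u(C_u)$, together with at most $K$ others.

*Proof.* Let $\beta<1$ and $u=i$. If a longer job $j$ precedes $i$, then $C_i>p_j$, and Lemma 7 gives $\rho_{ij}\ge R_{ij}(C_i-p_j)$. If $j$ follows $i$, then Lemma 8(a) shows that $j\notin A_i(C_i)$.

Let $\beta>1$ and $u=j$. If a shorter job $i$ follows $j$, then Lemma 7 shows that $i\notin A_j(C_j)$. If $i$ precedes $j$, then Lemma 8 shows that $i\in A_j(C_j)$, unless $\beta\neq2$ and $p_i>(C_j-p_j)/K$. Fewer than $K$ such exceptional jobs fit before $j$.

In both cases, the jobs of $J_u$ with length $p_u$ follow $u$. ∎

Define

$$\mathcal L_u=\{A_u(t)\cup E:\ p_u\le t\le P,\ E\subseteq J_u,\ |E|\le K\}.$$

This family has at most $m=O(n^{K+1})$ members. By Lemma 9, it contains the set of lower-ranked predecessors of $u$ in $\pi$.

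### 4.2 Polynomially many job sets suffice

Let $\mathcal F$ consist of the empty set and all intersections $X\cap Y$ in which

- $X=J$, or $X=J_u\setminus L$ for some $u$ and some $L\in\mathcal L_u$;
- $Y=J$, or $Y\in\mathcal L_v$ for some $v$.

Then $|\mathcal F|=O(n^2m^2)$.

Call a consecutive set of jobs in $\pi$ a *segment* if its immediate neighbours, where they exist, outrank all its jobs. The set $J$ is a segment. Removing the highest-ranked job from a segment leaves two possibly empty segments.

**Every segment belongs to $\mathcal F$.** Suppose its left and right neighbours are $u$ and $v$. The segment is exactly the intersection of the lower-ranked successors of $u$ with the lower-ranked predecessors of $v$. By Lemma 9, these sets have the required forms. For a missing neighbour, use $J$.

### 4.3 The exact algorithm

Let $T\in\mathcal F$ be nonempty, with highest-ranked job $u$. A *split* of $T$ is a pair

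$$(T_1,T_2)=\big(T\cap L,\ T\cap(J_u\setminus L)\big),\qquad L\in\mathcal L_u,$$

with both parts in $\mathcal F$. Write $p(T)=\sum_{j\in T}p_j$. For integers $0\le t\le P-p(T)$, define $V(\emptyset,t)=0$ and

$$V(T,t)=\min_{(T_1,T_2)}\big\{V(T_1,t)+w_uf(t')+V(T_2,t')\big\},\qquad t'=t+p(T_1)+p_u.\tag{11}$$

An empty minimum is $+\infty$.

Every complete tree of splits describes an order, and (11) evaluates its cost correctly. By Section 4.2, one such tree describes $\pi$. Hence $V(J,0)$ is the optimum, and backtracking gives an optimal order.

Storing the sets as bit vectors in a trie, we can construct all splits in $O(n^3m^3)$ operations. Evaluating (11) takes $O(n^2m^3P)$ operations. Since $P\ge n$, the total is $O(n^{3K+5}P)$. For integer $\beta$, all values are rationals of polynomial encoding length. This proves Theorem 2(1).

### 4.4 The FPTAS

For fixed rational $\beta$, each membership test for $A_u(t)$ asks for the sign of a rational combination of three radicals of fixed degree. This is an algebraic number of bounded degree and polynomial logarithmic height, so its sign can be found in polynomial time. Thus $\mathcal F$ and all splits can be constructed in polynomial time.

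Given $\epsilon\in(0,1)$, let $\delta$ be a sufficiently small constant multiple of $\epsilon/n$. In (11), round each $t'$ up to a power of $1+\delta$.

Fix any tree of splits. Its depth is at most $n$, so induction on depth shows that its rounded completion times satisfy

$$C_j\le\widetilde C_j\le(1+\delta)^nC_j.$$

Consequently, only $O(n+\delta^{-1}\log P)$ time values are reachable from $(J,0)$. Approximate $f$ at the positive ones by rationals, with relative error at most $\delta$.

All terms of the objective have the same sign. The rounded value of every tree is therefore within a factor $(1+\delta)^{O_\beta(n)}$ of its true value. The rounded recurrence finds a tree of best rounded value. Its order is a $(1+\epsilon)$-approximation for minimizing $\sum w_jC_j^\beta$ when $\beta>0$, and a $(1-\epsilon)$-approximation for maximizing it when $\beta<0$.

The algorithm uses $O(n^{3K+6}\epsilon^{-1}\log(2P))$ operations on numbers of polynomial length. This proves Theorem 2(2). ∎

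## 5. What remains open

For rational $\beta<-1$, Theorem 1 gives NP-hardness, but the proof of Lemma 8(a) does not apply. I do not determine whether these cases admit a pseudo-polynomial algorithm or an FPTAS.
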